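\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newenvironment{num}{\medskip\refstepcounter{theo}\noindent{\bf (\thetheo)}}{\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A short proof of the Nash conjecture]{A short proof of the Nash conjecture for quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Nash mapping is bijective for quotient surface singularities. It consists of a change of scale and a degree count, and it applies to every normal complex algebraic surface singularity.
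\end{abstract}

\maketitle

\section{Introduction}

In a preprint of 1968, later printed as \cite{Nash}, J.~Nash showed that the arcs through the singular locus of a complex variety form finitely many irreducible families. He attached to each family a different essential divisor of a resolution. For a surface the essential divisors are the exceptional curves of the minimal resolution, and Nash asked whether all of them arise in this way. In higher dimension they need not \cite{IK}.

Nash treated the singularities $\mathbf{A}_n$. The other rational double points took decades: see \cite{Pl} for $\mathbf{D}_n$, \cite{PS} for $\mathbf{E}_6$ and \cite{LA} for $\mathbf{E}_7$. Pe Pereira \cite{Pe} settled all quotient singularities. She reduced the problem to $\mathbf{D}_n$ and $\mathbf{E}_8$ and excluded the $56$ possible adjacencies of $\mathbf{E}_8$, using the convergent wedges of \cite{Bob}, intersection multiplicities and versal deformations. Fern\'andez de Bobadilla and Pe Pereira \cite{BP} then solved the problem for all surfaces by topological methods, and Reguera \cite{Reg12} gave an independent proof for rational singularities. More recently, de Fernex and Wang \cite{dFW} treated the rational double points in all characteristics by computing with their equations, type by type.

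The simplest earlier proof we know that covers all quotient singularities is the one by de Fernex and Docampo \cite{dFD}, whose surface case is presented in \cite[Section~7]{BP2}. It has two stages. First, a wedge is produced by specializing the one given by Reguera's curve selection lemma \cite{Reg06}, which rests on a finiteness theorem for local rings of the arc space. Second, the indeterminacy of the wedge is resolved, some of the resulting curves are contracted, and relative canonical divisors are compared on the surfaces so obtained. We dispense with both constructions and give a direct proof of the following theorem of \cite{Pe} and \cite{BP}.

\begin{theo}\label{theo:main}
Every quotient surface singularity, including $\mathbf{E}_6$, $\mathbf{E}_7$ and $\mathbf{E}_8$, has bijective Nash mapping. The same holds for every normal complex algebraic surface singularity.
\end{theo}

The proof has three parts. In Part I an adjacency gives a family of arcs depending on a parameter $s$. We allow real powers of $s$, so the existence of the family is a general fact about local domains and needs no theorem on the structure of arc spaces. We then rescale the variable of the arcs by $t=s\tau$. In Part II we let $s$ go to $0$, so that local functions on the resolution become rational functions of $\tau$. In Part III we pull back a pluricanonical form. Its leading term is a polynomial in $\tau$ of negative degree, hence zero, and this gives the contradiction. No classification or distinction of cases is involved. Besides textbook facts on surfaces and valuation rings, we quote Kaplansky's embedding theorem and the fact that the Tate algebra in one variable is a principal ideal domain.

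Several ideas come from earlier work. The study of adjacencies through families of arcs is due to Lejeune-Jalabert \cite{LJ}. Weighted initial forms of such families are used in \cite{LA}, and the rational curves produced by a family that does not lift are used in \cite{LJR}. Working on a whole disc, so as to see the \emph{returns} of an arc to the singular point, was introduced in \cite{Pe}. The choice of functions with different orders along two exceptional curves follows \cite{PPP}. The closest precedent is \cite{dFD}, from which we take the idea of playing the Jacobian of the family against the nefness of the canonical divisor. The rescaling is an algebraic analogue of Zalcman's lemma \cite{Zal}.

\section{Preliminaries}\label{sec:pre}

Let $X=\Spec R$ be a normal affine surface over $\CC$ whose only singular point is $O$, and let $\mm\subset R$ be the ideal of $O$. We write $\pi:\tilde X\to X$ for the minimal resolution and $E_1,\dots,E_r$ for the components of the reduced exceptional curve $E$.

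\begin{num} \textbf{Arcs.}\label{par:arcs}
Let $\calX_\infty$ be the set of \emph{arcs}, that is, of morphisms $\gamma:\Spec\CC[[t]]\to X$ over $\CC$ with $\gamma(0)=O$. For $f\in R$ the expansion
$$f\circ\gamma=\sum_{l\geq 0}a_l(f)(\gamma)\,t^l$$
defines functions $a_l(f)$ on $\calX_\infty$. We call \emph{regular functions} the elements of the $\CC$-algebra generated by all the $a_l(f)$. They define the Zariski topology of $\calX_\infty$.

Let $N_k$ be the set of arcs $\pi\circ\tilde\gamma$, where $\tilde\gamma:\Spec\CC[[t]]\to\tilde X$ satisfies $\tilde\gamma(0)\in E_k$. Let $\dot N_k\subset N_k$ be the non-empty subset for which $\tilde\gamma$ is transverse to $E$ at a smooth point of $E$. The sets $N_k$ cover $\calX_\infty$ because $\pi$ is proper, and they are irreducible because $\tilde X$ is smooth \cite{Nash,IK}. So every irreducible component of $\calX_\infty$ is some $\overline N_k$, and the Nash mapping sends it to $E_k$. The mapping is bijective exactly when there is no \emph{adjacency}, meaning an inclusion $N_i\subseteq\overline N_j$ with $i\neq j$.
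\end{num}

\begin{num} \textbf{Series with real exponents.}
Given an algebraically closed field $\FF\supseteq\CC$, let $\KK=\FF((s^{\RR}))$ be the field of Hahn series. Its elements are the formal sums $\sum_{q\in\RR}c_qs^q$ with $c_q\in\FF$ and well-ordered support. It is complete for the valuation $v$ given by the least exponent, with $v(0)=\infty$. We denote its valuation ring by $\KK^\circ$.
\end{num}

\begin{theo}[{Kaplansky \cite{Kap}; see \cite[Theorem 2]{Poo}}]\label{theo:kap}
Let $M\supseteq\CC$ be a field with a valuation $M^*\to\RR$ that is trivial on $\CC^*$, and let $\FF$ be an algebraic closure of its residue field. Then there is a $\CC$-embedding $M\hookrightarrow\FF((s^{\RR}))$ that preserves the valuation.
\end{theo}

The following consequence takes the place of the curve selection lemma. The ring in it need not be Noetherian.

\begin{lem}\label{lem:val}
Let $A$ be a local domain containing $\CC$. Let $b_1,\dots,b_N\in A$ be non-units, not all zero, and let $w_1,\dots,w_N$ be positive numbers. Then, for some $\FF$, there is a $\CC$-algebra homomorphism $\rho:A\to\KK^\circ$ such that
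$$\min_h\frac{v(\rho(b_h))}{w_h}=1.$$
\end{lem}

\begin{proof}
Take a valuation ring $W$ of the fraction field of $A$ that dominates $A$. One of the $b_h$, call it $b$, divides all the others in $W$; it is a non-zero non-unit. The primes of $W$ form a chain, so there are a smallest prime $\mathfrak p$ containing $b$ and a largest prime $\mathfrak q$ not containing $b$. The valuation ring $W_{\mathfrak p}/\mathfrak qW_{\mathfrak p}$ has dimension one, so its valuation may be taken real-valued. The value of $b$ is finite and all the $b_h$ have positive value. Multiply the valuation by a constant so that the required minimum is $1$, and apply Theorem \ref{theo:kap} to the fraction field of this ring.
\end{proof}

\begin{num} \textbf{The disc.}\label{par:disc}
The functions on the closed unit disc over $\KK$ form the Tate algebra
$$T=\Big\{\sum_{l\geq0}c_l\tau^l:\ c_l\in\KK,\ v(c_l)\to\infty\Big\}.$$
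By Weierstrass division, $T$ is a principal ideal domain \cite[Section~2.2]{Bos}. The Gauss valuation $v(\sum c_l\tau^l)=\min_l v(c_l)$ extends to the fraction field $L$ of $T$. Its valuation ring $L^\circ$ has residue field $\FF(\tau)$. We write $\bar g$ for the residue of $g\in L^\circ$, which is obtained by setting $s=0$. Because $v(c_l)\to\infty$, we have
\begin{equation}\label{eq:poly}
\bar g\in\FF[\tau]\qquad\text{for }g\in T\cap L^\circ.
\end{equation}

Termwise differentiation defines two $\CC$-derivations of $T$, and hence of $L$:
$$D=s\frac{\partial}{\partial s},\qquad \partial=\frac{\partial}{\partial\tau}.$$
Both preserve $L^\circ$, and
\begin{equation}\label{eq:der}
\overline{Dg}=0,\qquad\overline{\partial g}=\bar g'\qquad\text{for }g\in L^\circ,
\end{equation}
where the prime means $d/d\tau$. For $g\in T\cap L^\circ$ this is clear, as $Ds^q=qs^q$. The general case follows from the quotient rule, since $g=g_1/g_2$ with $g_1,g_2\in T\cap L^\circ$ and $v(g_2)=0$.
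\end{num}

\section{The minimal resolution}

The next lemma contains all that we need to know about the singularity.

\begin{lem}\label{lem:res}
Let $i\neq j$ and let $p\in E_i$ be a smooth point of $E$. Let $x,y$ be a regular system of parameters of $\calO_p:=\calO_{\tilde X,p}$ such that $x$ is a local equation of $E$. There are integers $\mu,m\geq1$, functions $f_0,\dots,f_n\in\mm$ and a form $\omega\in H^0(\tilde X,(\Omega^2_{\tilde X})^{\otimes m})$ such that:
\begin{enumerate}[\upshape(a)]
\item $f_k=u_kx^\mu$ for $0\leq k\leq n$, with $u_k$ a unit of $\calO_p$;
\item $\calO_p$ is the localization at $p$ of $B:=R[f_1/f_0,\dots,f_n/f_0]$;
\item $\min_k\ord_{E_j}(f_k)\neq\mu$;
\item $\omega=u\,x^e(dx\wedge dy)^{\otimes m}$, with $u$ a unit of $\calO_p$ and $0\leq e<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is affine, a divisor on $\tilde X$ with positive degree on every component of $E$ is ample \cite[Theorem 1.7.8]{Laz}. The intersection form of $E$ is negative definite. Hence the rational cycles $Z=\sum z_hE_h$ with $Z\cdot E_h<0$ for all $h$ form a non-empty open cone, and their coefficients are positive. Choose one with $z_i\neq z_j$. Passing to a multiple, we may assume that $Z$ is integral and $\calO_{\tilde X}(-Z)$ is very ample.

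Take sections $f_0,\dots,f_n$ of this sheaf that define a closed embedding $\tilde X\subset X\times\PP^n$. They belong to $\mm$ because $X$ is normal. After a general linear change of coordinates in $\PP^n$, each of them generates the sheaf at $p$. This gives (a) with $\mu=z_i$. It also gives (b), as $\Spec B$ is an affine chart of $\tilde X$ containing $p$. The minimum in (c) equals $z_j$.

The resolution is minimal, so adjunction gives $K_{\tilde X}\cdot E_h=2p_a(E_h)-2-E_h^2\geq0$ for all $h$. Therefore $H=(\mu+1)K_{\tilde X}-Z$ is ample, and some multiple $qH$ with $q\geq 1$ has a section that does not vanish at $p$. This section is a form as in (d), with $m=q(\mu+1)$ and $e=q\mu$.
\end{proof}

\section{Proof of the Nash Conjecture}

\begin{theo}\label{theo:adj}
If $i\neq j$, then $\dot N_i\cap\overline N_j=\emptyset$.
\end{theo}

The proof occupies this section. Suppose that $\gamma=\pi\circ\tilde\gamma$ lies in $\dot N_i\cap\overline N_j$. Put $p=\tilde\gamma(0)$ and fix the data of Lemma \ref{lem:res}.

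\subsection*{Part I. The rescaled family}\leavevmode

\begin{num}
Restrict the regular functions to $\overline N_j$ and localize at the ideal of those vanishing at $\gamma$. The resulting local ring $A$ is a domain, because $\overline N_j$ is irreducible. Put $a_{k,l}=a_l(f_k)\in A$.

By transversality $x\circ\tilde\gamma$ has order $1$, so by (a) each $f_k\circ\gamma$ has order $\mu$. Thus $a_{k,\mu}$ is a unit of $A$, and $a_{k,l}$ is a non-unit for $l<\mu$.

These non-units are not all zero. Indeed, if $\ord_{E_j}(f_0)>\mu$, then $a_{0,\mu}$ would vanish on $N_j$ and could not be a unit. So by (c) some $f_k$ has order $l<\mu$ along $E_j$. Then $a_{k,l}$ is non-zero on an arc whose lifting is transverse to $E_j$ at a general point.

Lemma \ref{lem:val} now gives $\rho:A\to\KK^\circ$ with
\begin{equation}\label{eq:scale}
\min_{0\leq k\leq n,\ 0\leq l<\mu}\ \frac{v(\rho(a_{k,l}))}{\mu-l}=1.
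\end{equation}
\end{num}

\begin{num}
The map $f\mapsto\sum_l a_l(f)t^l$ is a $\CC$-algebra homomorphism $R\to A[[t]]$. Applying $\rho$ and substituting $t=s\tau$, we get a homomorphism
$$\alpha:R\to T\cap L^\circ,\qquad\alpha(f)=\sum_{l\geq0}\rho(a_l(f))\,s^l\tau^l,$$
which satisfies $\overline{\alpha(f)}=f(O)$. Write
$$\alpha(f_k)=s^\mu F_k,\qquad F_k=\sum_{l\geq 1}\rho(a_{k,l})\,s^{l-\mu}\tau^l.$$
There is no constant term because $f_k\in\mm$. The coefficient of $\tau^l$ in $F_k$ has positive valuation if $l>\mu$, and valuation $0$ if $l=\mu$. If $l<\mu$, its valuation is non-negative by \eqref{eq:scale}, and it is $0$ for at least one such pair $(k,l)$. Hence $F_k\in L^\circ$, and the polynomials $P_k=\overline{F_k}$ satisfy
\begin{equation}\label{eq:P}
\deg P_k=\mu\ \text{ and }\ P_k(0)=0\ \text{ for all }k,\qquad\text{some }P_k\text{ is not a monomial.}
\end{equation}
\end{num}

\subsection*{Part II. The limit $s\to0$}\leavevmode

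\begin{num}
The \emph{degree} of a rational function of $\tau$ is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$. So degree at most $0$ means that the function is finite at $\tau=\infty$.
\end{num}

\begin{lem}\label{lem:limit}
The homomorphism $\alpha$ extends to $\alpha:\calO_p\to L^\circ$. The residue $\varphi(b):=\overline{\alpha(b)}$ has degree at most $0$ for every $b\in\calO_p$, and degree $0$ if $b$ is a unit.
\end{lem}

\begin{proof}
Since $\alpha(f_0)\neq0$, we can extend $\alpha$ to $B\subset R[1/f_0]$. The extension takes values in $L^\circ$, because $\alpha(f_k/f_0)=F_k/F_0$. Write $b\in B$ as a polynomial in the $f_k/f_0$ with coefficients in $R$, and let $Q$ be the complex polynomial obtained by evaluating these coefficients at $O$. Then
$$\varphi(b)=Q(P_1/P_0,\dots,P_n/P_0).$$
All the $P_k$ have degree $\mu$, so $\varphi(b)$ is finite at $\infty$. Its value there is $\overline{\rho(c)}$, where
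$$c=Q(a_{1,\mu}/a_{0,\mu},\dots,a_{n,\mu}/a_{0,\mu})\in A.$$
The value of $a_{k,\mu}/a_{0,\mu}$ at $\gamma$ is $(f_k/f_0)(p)$, so $c(\gamma)=b(p)$. If $b(p)\neq0$, then $c$ is a unit of $A$, and so $\overline{\rho(c)}\neq0$. In that case $\varphi(b)$ has degree $0$ and $\alpha(b)$ is a unit of $L^\circ$. The lemma now follows from (b).
\end{proof}

\begin{num}
Put $\xi=\alpha(x)/s$ and $\eta=\alpha(y)$. By (a) we have $F_k=\alpha(u_k)\,\xi^\mu$, so $v(\xi)=0$. Taking residues and comparing degrees, we get
\begin{equation}\label{eq:xi}
P_k=\varphi(u_k)\,\bar\xi^{\,\mu},\qquad\deg\bar\xi=1,\qquad\varphi(x)=0.
\end{equation}
\end{num}

\subsection*{Part III. The Jacobian}\leavevmode

\begin{num}
The morphism $\Spec T\to X$ given by $\alpha$ lifts to $\tilde X$. Indeed, $T$ is a principal ideal domain, so after division by their greatest common divisor the $\alpha(f_k)$ generate the unit ideal. They define a morphism $\Spec T\to X\times\PP^n$. At the generic point it is given by $\alpha:\calO_p\to L$, so it factors through the closed subvariety $\tilde X$.

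Pull $\omega$ back by this lifting to an element of $(\bigwedge^2\Omega_{T/\CC})^{\otimes m}$, and evaluate it on the pair of derivations $(D,\partial)$. The result is an element $J$ of $T$. We compute it in $L$, using (d):
\begin{align*}
J&=\alpha(u)\,(s\xi)^e\,\big(D(s\xi)\,\partial\eta-\partial(s\xi)\,D\eta\big)^m\\
&=s^{e+m}\,\alpha(u)\,\xi^e\,\big((\xi+D\xi)\,\partial\eta-\partial\xi\,D\eta\big)^m.
\end{align*}
Thus $s^{-e-m}J\in T\cap L^\circ$. By \eqref{eq:der} and \eqref{eq:poly}, its residue is
\begin{equation}\label{eq:jac}
\varphi(u)\,\bar\xi^{\,e+m}\,\big(\varphi(y)'\big)^m\ \in\ \FF[\tau].
\end{equation}
The function $\varphi(y)$ is finite at $\infty$, so its derivative has degree at most $-2$. Therefore the polynomial \eqref{eq:jac} has degree at most
$$(e+m)-2m=e-m<0,$$
and it is zero. As $\varphi(u)$ and $\bar\xi$ are non-zero, we conclude that $\varphi(y)'=0$.
\end{num}

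\begin{num}
View $\FF(\tau)$ as an $\calO_p$-module through $\varphi$. Then $b\mapsto\varphi(b)'$ is a $\CC$-derivation of $\calO_p$ that vanishes on $x$ and $y$. It is zero, because $dx$ and $dy$ generate $\Omega_{\calO_p/\CC}$. Since the characteristic is zero, every $\varphi(u_k)$ is a constant.

By \eqref{eq:xi}, each $P_k$ is now a non-zero constant multiple of $\bar\xi^{\,\mu}$. So $\bar\xi$ has no finite pole, and it vanishes at $0$ because $P_k$ does. Having degree $1$, it is a constant multiple of $\tau$. Hence every $P_k$ is a monomial. This contradicts \eqref{eq:P} and proves Theorem \ref{theo:adj}.\qed
\end{num}

\section{The Nash Problem for quotient surface singularities}

\begin{proof}[Proof of Theorem \ref{theo:main}]
A quotient surface singularity is analytically isomorphic to the germ at the origin of the normal affine surface $\CC^2/G$, for a finite subgroup $G\subset GL(2,\CC)$ \cite{Car}. The Nash mapping depends only on the analytic germ, so it suffices to treat a singular point of a normal algebraic surface. Such a point has an affine neighbourhood $X$ as in Section \ref{sec:pre}. Since $\dot N_i$ is non-empty, Theorem \ref{theo:adj} gives $N_i\nsubseteq\overline N_j$ for all $i\neq j$. By (\ref{par:arcs}) the Nash mapping is bijective.
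\end{proof}

The minimality of the resolution was used only to obtain $e<m$, and an example shows how the argument stops without it. Blow up $\CC^2$ twice, so that in a chart the composite map is $(x,y)\mapsto(x,x^2y)$. The area form pulls back to $x^2\,dx\wedge dy$, so $e=2$ and $m=1$. The family of arcs $(t,t^2+st)$ has lifting transverse to the second exceptional curve for $s=0$, and to the first for $s\neq0$. Substituting $t=s\tau$ gives $\bar\xi=\tau$ and $\varphi(y)=1+1/\tau$, and \eqref{eq:jac} is the non-zero polynomial $-\tau$.

\end{document}
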